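\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathscr{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title{The worst-case error of the\\ Dynamically Orthogonal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dynamically Orthogonal (DO) approximation projects a matrix differential equation onto the tangent spaces of the manifold of rank $r$ matrices. Existing comparisons of its error with the best approximation error $\eps$ contain a factor exponential in $1/\rho$, where $\rho$ bounds the $r$-th singular value from below. This factor is shown to be polynomial. For a $K$-Lipschitz vector field and a solution of speed at most $\mu$, the error never exceeds $12\,\eps\, e^{Kt}(1+\mu t/\rho)^3$, with no gap or smallness assumption. Below an explicit threshold, the cube improves to a first power and the growth rate to the one-sided Lipschitz constant. For $K$-Lipschitz fields, explicit trajectories determine the worst-case error on both sides of the threshold, and the threshold itself, up to absolute constants. The worst-case error is also determined when the rank is overestimated, so that the $r$-th singular value is arbitrarily small. It is then of order $\eps^{2/3}$ instead of $\eps$.
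\end{abstract}

\noindent\textbf{Key words.} Model order reduction, dynamical low-rank approximation, fixed rank matrix manifold, Weingarten map, quasi-optimality, lower bounds.

\smallskip
\noindent\textbf{AMS subject classifications.} 65F30, 65L70, 15A23, 53A07.

\section{Introduction}

Uncertainty quantification, kinetic theory and quantum dynamics all lead, once discretized, to differential equations
\begin{equation}\label{eq:full}
\dot A=\LL(t,A)
\end{equation}
for $l$-by-$m$ matrices that are too large to be stored. A solution that is nearly of rank $r$ can be replaced by a curve on the manifold $\M$ of rank $r$ matrices. The Dynamically Orthogonal (DO) approximation \cite{SL}, known in matrix form as dynamical low-rank approximation \cite{KL}, selects the curve
\begin{equation}\label{eq:DO}
\dot R=\Pi_R\LL(t,R),\qquad R(0)=X(0).
\end{equation}
Here $\Pi_R$ is the orthogonal projection onto the tangent space at $R$, and $X(t)$ is a best rank $r$ approximation of $A(t)$. The question is how much accuracy is lost by computing $R$ instead of $X$.

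Koch and Lubich \cite[Theorem 5.1]{KL} gave a first answer under smallness assumptions. It was extended to random parabolic equations in \cite{MNZ} and to tensors in \cite{LRSV}. Feppon and Lermusiaux \cite[Section 5.2]{FL} sharpened it by studying the curvature of $\M$. They proved that if $\LL$ is $K$-Lipschitz and the singular values of $A$ satisfy $\sigma_r>\sigma_{r+1}$ at all times, then
\begin{equation}\label{eq:FL}
\|R(t)-X(t)\|\le\int_0^t\|A-X\|\Big(K+\frac{\|\dot A\|}{\sigma_r-\sigma_{r+1}}\Big)e^{\eta(t-s)}\,ds,
\qquad \eta=K+2\sup\frac{\|\dot A\|}{\sigma_r}.
\end{equation}
This estimate was carried over to Hamiltonian systems in \cite{P}. All of these bounds are exponential in $1/\sigma_r$.

The exponential is known to disappear under additional hypotheses on velocities. When $\LL$ does not depend on the state and $A$ is a rank $r$ curve plus a remainder whose \emph{derivative} has size $\eps$, the error grows linearly over times of order $\eps^{-1/2}$ \cite[Section 5]{KL}. Overestimated ranks are treated in \cite{KL,LO} under assumptions of the same kind. The robust analysis of \cite{KLW} and its successors, for instance \cite{CL,ZH}, assumes that the normal component of $\LL$ is small on $\M$, at least near the solution. Neither hypothesis follows from the closeness of $A$ to $\M$.

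The purpose of this article is to find the true size of the error when only that closeness is known. Suppose that $\|A-X\|\le\eps$, $\sigma_r(A)\ge\rho$ and $\|\dot A\|\le\mu$. The results are the following.
\begin{itemize}
\item Under an explicit smallness condition, \eqref{eq:FL} holds, up to a factor close to $1$, with $\eta$ replaced by the one-sided Lipschitz constant of $\LL$ (Theorem \ref{thm:local}).
\item Without any gap or smallness condition, the error is at most $12\eps e^{Kt}(1+\mu t/\rho)^3$ (Theorem \ref{thm:global}).
\item If the hypotheses hold at a rank $q<r$ instead of $r$, the error is $O(\eps^{2/3})$, with no assumption on $\sigma_r$ (Theorem \ref{thm:over}).
\item These estimates, with the threshold at which the first regime ends, are optimal up to constants for all values of $\eps,\rho,\mu,K$ and $t$ (Theorem \ref{thm:sharp}). In particular, quasi-optimality with a constant independent of $\sigma_r$ is false.
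\end{itemize}
The factor $e^{\eta t}$ arises when the velocities of $R$ and $X$ are compared through the Lipschitz constant of $R\mapsto\Pi_R$. Here the tangent part of $A-R$ at $R$ is followed instead. Curvature acts on it only through the normal part, which is at most $\eps$ plus a quadratic term. This leads to a Riccati inequality, as in the linear estimate of \cite{KL}, but with no assumption on the derivative of the remainder.

Section \ref{sec:setup} sets up the geometry and the evolution of the error. Section \ref{sec:exact} gives the bounds involving $\sigma_r$, section \ref{sec:over} treats overestimated ranks, and section \ref{sec:sharp} states the optimality. The two longer proofs are in the appendices.

\subsection*{Notations}
\begin{center}
\begin{tabular}{ll}
$\langle\cdot,\cdot\rangle$, $\|\cdot\|$, $\|\cdot\|_2$ & Frobenius product, Frobenius norm, spectral norm\\
$\M$ & Manifold of $l$-by-$m$ matrices of rank $r$, $1\le r<\min(l,m)$\\
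$P_R^\perp$, $Q_R^\perp$ & Projectors onto the complements of the column and row spaces of $R$\\
$\Pi_R^\perp Y=P_R^\perp YQ_R^\perp$ & Normal projection at $R\in\M$, with $\Pi_R=I-\Pi_R^\perp$\\
$X_q$, $X=X_r$ & A truncated Singular Value Decomposition (SVD) of $A$ of order $q$\\
$E=A-R$, $d=\|E\|$ & DO error and its norm\\
$f\asymp g$ & $cg\le f\le Cg$ for positive constants $c$ and $C$
\end{tabular}
\end{center}
The constants $c$ and $C$ may change from line to line. Differential inequalities hold almost everywhere.

\section{Geometric set up: tangent and normal parts of the error}\label{sec:setup}

Throughout, $\LL$ is piecewise continuous in $t$, and there are constants $K$ and $\omega\le K$ such that
\[
\|\LL(t,Y)-\LL(t,Y')\|\le K\|Y-Y'\|,\qquad
\langle\LL(t,Y)-\LL(t,Y'),Y-Y'\rangle\le\omega\|Y-Y'\|^2 .
\]
The choice $\omega=K$ is always allowed. If the truncated SVD of $A(0)$ is not unique, any choice may serve as $R(0)$.

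\begin{definition}\label{def:class}
Let $1\le q\le r$, $\eps,\rho>0$ and $\mu\ge0$. Problem \eqref{eq:full} is \emph{of class $\CC_q$} on a time interval if $\LL$ is $K$-Lipschitz and, on that interval,
\[
\|A-X_q\|\le\eps,\qquad \sigma_q(A)\ge\rho,\qquad \|\dot A\|\le\mu .
\]
The associated functions of time are
\[
h=\int_0^te^{-Ks}ds\le\min(t,1/K),\qquad \lambda=\frac{\mu h}{\rho},\qquad \Theta=\frac{a(1+\lambda)}{\rho},
\]
where
\[
a=\begin{cases}e^{Kt}\,\eps\,(1+\lambda)&\text{if }q=r,\\[2pt]
e^{Kt}\big[\eps+(\eps^2\mu h(1+\lambda))^{1/3}\big]&\text{if }q<r.\end{cases}
\]
\end{definition}

Two results of \cite[Section 4]{FL} are used.
\begin{itemize}
\item[(F1)] If $R(t)$ is a curve on $\M$ and $Y$ is normal at $R$, then $\dot\Pi_RY=L_R(Y)\dot R$. The Weingarten map $L_R(Y)$ is a symmetric endomorphism of the tangent space, with nonzero eigenvalues $\pm\sigma_j(Y)/\sigma_i(R)$.
\item[(F2)] Where $\sigma_q>\sigma_{q+1}$, the map $A\mapsto X_q$ is differentiable, and its differential has norm at most $(1-\sigma_{q+1}/\sigma_q)^{-1}$.
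\end{itemize}
Subtracting \eqref{eq:DO} from \eqref{eq:full} gives
\begin{equation}\label{eq:Edot}
\dot E=\Pi_R^\perp\dot A+w,\qquad w=\Pi_R\big(\LL(t,A)-\LL(t,R)\big),\qquad \|w\|\le Kd .
\end{equation}
In the class $\CC_q$, one therefore has $\dot d\le Kd+\mu$ and $d(0)\le\eps$, so that
\begin{equation}\label{eq:crude}
d(t)\le e^{K(t-s)}\big(d(s)+\mu h(t)\big)\quad(0\le s\le t),\qquad d(t)\le e^{Kt}(\eps+\mu h).
\end{equation}

The next lemma is a variant of the curvature estimates of \cite{KL,WCCL} that allows $q<r$.

\begin{lemma}\label{lem:static}
Let $R\in\M$, $q\le r$ and $\sigma=\sigma_q(A)>0$. Set $N=A-X_q$, let $H$ be the pseudoinverse of $X_q$, and set $P=X_qH$ and $Q=HX_q$. If $D$ is either $A-R$ or $X_q-R$, then
\begin{itemize}
\item[(a)] $\|P_R^\perp P\|\le\|D\|/\sigma$ and $\|QQ_R^\perp\|\le\|D\|/\sigma$;
\item[(b)] $\Pi_R^\perp X_q=\Pi_R^\perp(DHD)$, hence $\|\Pi_R^\perp X_q\|\le\|D\|^2/\sigma$;
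\item[(c)] if $q=r$, then $\|\Pi_RN\|\le\sqrt2\,\|N\|\,\|D\|/\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
The products $NH$, $HN$, $P_R^\perp R$ and $RQ_R^\perp$ vanish. Hence $P_R^\perp DH=P_R^\perp P$ and $HDQ_R^\perp=QQ_R^\perp$. Since $\|H\|_2=1/\sigma$, this gives (a). It also gives $P_R^\perp DHDQ_R^\perp=P_R^\perp PDQ_R^\perp=P_R^\perp X_qQ_R^\perp$, which is (b).

If $q=r$, the projectors $P$ and $I-P_R^\perp$ have the same rank, so $\|(I-P_R^\perp)(I-P)\|=\|P_R^\perp P\|$. As $N=(I-P)N$, it follows that $\|(I-P_R^\perp)N\|\le\|N\|\|D\|/\sigma$. The same bound holds for $N(I-Q_R^\perp)$. The sum of the squared norms of these two matrices is at least $\|\Pi_RN\|^2$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Along a DO solution, $\tau=\|\Pi_RE\|$ and $n=\|\Pi_R^\perp E\|$ satisfy
\begin{equation}\label{eq:tau}
\dot\tau\le\omega\tau+n\Big(K+\frac{\|\dot A\|+Kd}{\sigma_r(R)}\Big),\qquad\tau(0)=0 .
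\end{equation}
\end{lemma}

\begin{proof}
The initial error $A(0)-X(0)$ is normal at $X(0)$. Since $\dot\tau=0$ almost everywhere on $\{\tau=0\}$, assume $\tau>0$. Write $E_\top=\Pi_RE$, $E_\perp=\Pi_R^\perp E$ and $F=\LL(t,A)-\LL(t,R)$. The operator $\dot\Pi_R$ is symmetric and exchanges the tangent and normal spaces. Differentiating $\tau^2=\langle E,\Pi_RE\rangle$ and using \eqref{eq:Edot} thus yields
\[
\tau\dot\tau=\langle E_\top,F\rangle+\langle E_\top,L_R(E_\perp)\dot R\rangle .
\]
By (F1) and $\|\dot R\|\le\|\dot A\|+Kd$, the last term is at most $\tau n(\|\dot A\|+Kd)/\sigma_r(R)$. For the first term, decompose
\[
E_\top=\frac{\tau^2}{d^2}E+\frac{n^2E_\top-\tau^2E_\perp}{d^2}.
\]
The second summand has norm $\tau n/d$, so $\langle E_\top,F\rangle\le\omega\tau^2+K\tau n$.
\end{proof}

\section{The error of the DO approximation}\label{sec:exact}

\subsection{Curvature does not enter the growth rate}

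\begin{theorem}\label{thm:local}
Let $\eps(t)$ and $\rho(t)$ be positive and continuous on $[0,T]$, and let $\nu(t)$ be piecewise continuous, with
\[
\|A-X\|\le\eps,\qquad\sigma_r(A)\ge\rho,\qquad K+\|\dot A\|/\rho\le\nu .
\]
Define
\[
\II(t)=\int_0^te^{\omega(t-s)}\nu(s)\eps(s)\,ds,\qquad
\JJ(t)=\int_0^te^{\omega(t-s)}\nu(s)\frac{\II(s)^2}{\rho(s)}\,ds .
\]
Assume that $\eps+\II\le\delta\rho$ and $\JJ\le\delta\II$ on $[0,T]$, for some $\delta\le1/12$. Then the DO solution exists on $[0,T]$, and
\[
\|R(t)-X(t)\|\le(1+12\delta)\,\II(t).
\]
\end{theorem}

\begin{proof}
Since $\sigma_{r+1}(A)\le\eps<\rho$, the curve $X$ is unique and continuous. Let $\xi=\|R-X\|$. Lemma \ref{lem:static} with $D=X-R$ gives
\begin{equation}\label{eq:nxi}
n\le\eps+\frac{\xi^2}{\rho},\qquad
\xi\le\tau+\|\Pi_R(A-X)\|+\|\Pi_R^\perp X\|\le\tau+\frac{2\eps+\xi}{\rho}\,\xi .
\end{equation}
Fix a small $\zeta>0$. Consider an interval $[0,t_1]$ on which $R$ exists and
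\begin{equation}\label{eq:boot}
\xi^2\le4\II^2+\zeta^2\eps\rho .
\end{equation}
On this interval, $d\le2\eps+\xi\le(2\delta+\zeta)\rho$ and $\sigma_r(R)\ge\rho-d$. The coefficient of $n$ in \eqref{eq:tau} is then at most
\[
\frac{K\rho+\|\dot A\|}{\rho-d}\le\frac{\nu}{1-2\delta-\zeta},
\]
and $n\le(1+\zeta^2)\eps+4\II^2/\rho$. Integrating \eqref{eq:tau} and using \eqref{eq:nxi} gives
\[
\tau\le\frac{(1+\zeta^2)\II+4\JJ}{1-2\delta-\zeta},\qquad
\xi\le\frac{1+\zeta^2+4\delta}{(1-2\delta-\zeta)^2}\,\II .
\]
The function $(1+4\delta)/(1-2\delta)^2$ is convex, and it equals $1$ at $0$ and $1.92$ at $1/12$. For small $\zeta$, inequality \eqref{eq:boot} is therefore strict on $[0,t_1]$, and $R$ stays in a compact subset of $\M$. By continuation, one can take $t_1=T$. Letting $\zeta\to0$ concludes the proof, since that function is at most $1+12\delta$.
\end{proof}

\begin{remark}\label{rem:const}
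Let $\eps,\rho,\nu$ be constant, and set $\varphi_\omega(t)=\int_0^te^{\omega s}ds$. Then $\II=\eps\nu\varphi_\omega$. For $s\le t$, one has $\II(s)\le\II(t)$, and even $\II(s)\le e^{-\omega(t-s)}\II(t)$ if $\omega\ge0$. Hence $\JJ\le\nu\varphi_{-|\omega|}\II^2/\rho$, and the two conditions of Theorem \ref{thm:local} hold with
\begin{equation}\label{eq:delta}
\delta=\frac\eps\rho\big(1+\nu\varphi_\omega(T)\big)\max\{1,\nu\varphi_{-|\omega|}(T)\}.
\end{equation}
If $\omega=0$, then $\|R-X\|\le2\eps\nu t$ as long as $12\eps(1+\nu t)^2\le\rho$. If $\omega<0$ and $12\eps(1+\nu/|\omega|)^2\le\rho$, then $\|R-X\|\le2\eps\nu/|\omega|$ for all times.
\end{remark}

\begin{remark}\label{rem:example}
The leading constant $1$ cannot be lowered. Let $O_\alpha$ be the planar rotation of angle $\alpha$, with columns $u_\alpha$ and $v_\alpha$. Let $\eps<\rho$ and
\begin{equation}\label{eq:example}
A=O_t\begin{pmatrix}\rho&\eps t\\0&\eps\end{pmatrix},\qquad
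R=O_t\begin{pmatrix}\rho&0\\0&0\end{pmatrix}.
\end{equation}
Then $\dot E=\eps t\,v_te_2^T$ is normal at $R$. So $R$ is the rank one DO solution for $\LL=\dot A(t)$, and $K=\omega=0$. Here $\|\dot A\|=(\rho^2+\eps^2t^2)^{1/2}$ and $\tau=\eps t$. For fixed $t$, both $\|R-X\|$ and $\II$ are equivalent to $\eps t$ as $\eps\to0$.
\end{remark}

\subsection{The loss of accuracy is at most cubic}

\begin{theorem}\label{thm:global}
Let problem \eqref{eq:full} be of class $\CC_r$ on $[0,t]$.
\begin{itemize}
\item[(i)] If $\Theta(t)\le1/12$, the DO solution exists on $[0,t]$ and $\|A(t)-R(t)\|\le2\,\eps\,e^{Kt}(1+\lambda)$.
\item[(ii)] Whatever the value of $\Theta$, a DO solution defined on $[0,t]$ satisfies
\[
\|A(t)-R(t)\|\le12\,\eps\,e^{Kt}(1+\lambda)^3 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Take $\omega=K$ and $\nu=K+\mu/\rho$. Then $1+\nu\varphi_K=e^{Kt}(1+\lambda)$ and $\nu h\le1+\lambda$, so the number \eqref{eq:delta} is at most $\Theta$. Theorem \ref{thm:local} gives $d\le\eps+2\II\le2a$, which is (i).

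For (ii), assume $\Theta(t)>1/12$. Let $t_*$ be the first time at which $\Theta\ge1/12$, possibly $t_*=0$. Then $d(t_*)\le2a(t_*)$ and $\rho\le12a(t_*)(1+\lambda(t))$. Since $e^{-Ks}a(s)$ is nondecreasing, \eqref{eq:crude} yields
\[
d(t)\le e^{K(t-t_*)}\big(d(t_*)+\rho\lambda\big)\le a\big(2+12\lambda(1+\lambda)\big)\le12\,a\,(1+\lambda)^2. \qedhere
\]
\end{proof}

Theorem \ref{thm:global} uses separate bounds on $\|\dot A\|$ and $\sigma_r$. If only their ratio is controlled, exponential growth does occur. The curvature term in the rate is then half of that in \eqref{eq:FL}, and no gap is needed.

\begin{proposition}\label{prop:ratio}
If $\|A-X\|\le\eps$ and $\sigma_r(A)>0$ on $[0,t]$, a DO solution defined on $[0,t]$ satisfies
\[
\|A(t)-R(t)\|\le(1+\sqrt2)\,\eps\,\exp\int_0^t\Big(K+\frac{\|\dot A\|}{\sigma_r(A)}\Big)ds .
\]
\end{proposition}

\begin{proof}
Let $N=A-X$. The function $\|N\|^2$ is Lipschitz. At any given time it is touched from above by the squared distance to the frozen matrix $X$, so its derivative is $2\langle N,\dot A\rangle$ wherever it exists. Set $z^2=d^2+\eps^2-\|N\|^2$. Then $z\ge\max(d,\eps)$ and $z(0)=\eps$. By \eqref{eq:Edot} and Lemma \ref{lem:static} with $D=E$,
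\[
z\dot z=\langle E,w\rangle+\langle\Pi_R^\perp X-\Pi_RN,\dot A\rangle
\le\Big(K+\frac{\|\dot A\|}{\sigma_r(A)}\Big)z\,(z+\sqrt2\,\eps).
\]
It remains to integrate this linear inequality for $z+\sqrt2\,\eps$.
\end{proof}

The rate is attained by the familiar crossing example $A=\diag(\eps,\eps e^t)$, $R=\diag(\eps,0)$, with $\LL=\dot A(t)$.

\section{The DO approximation with an overestimated rank}\label{sec:over}

In practice, $r$ often exceeds the number $q$ of significant singular values. Then $\sigma_r$ is tiny and the bounds of section \ref{sec:exact} are of no use. The next result involves $\sigma_q$ only.

\begin{theorem}\label{thm:over}
Let $q<r$. Let problem \eqref{eq:full} be of class $\CC_q$ on $[0,t]$, and let its rank $r$ DO solution be defined on $[0,t]$. There are constants $c_0$ and $C$, depending only on $r$, such that
\[
\|A(t)-R(t)\|\le Ca=Ce^{Kt}\big[\eps+(\eps^2\mu h(1+\lambda))^{1/3}\big]\qquad\text{if }\Theta(t)\le c_0,
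\]
and $\|A(t)-R(t)\|\le Ca(1+\lambda)^2$ in all cases.
\end{theorem}

\begin{proof}
See Appendix \ref{app:over}.
\end{proof}

\begin{remark}
The proof never differentiates $\Pi_R$. It therefore also covers an absolutely continuous solution that loses rank, provided that $\Pi_R$ is then built from $r$-dimensional spaces containing the column and row spaces of $R$.
\end{remark}

\section{Optimality of the error bounds}\label{sec:sharp}

Fix $l,m,q,r,\eps,\rho,\mu,K$ and $t$. Let $W$ be the supremum of $\|A(t)-R(t)\|$ over all problems of class $\CC_q$ on $[0,t]$ whose rank $r$ DO solution is defined on $[0,t]$.

\begin{theorem}\label{thm:sharp}
Let $1\le q\le r<\min(l,m)$, and set $a^*=\min\{a(1+\lambda)^2,\ e^{Kt}(\eps+\mu h)\}$. There are constants $0<c_0<C_0$ such that
\[
W\asymp a\quad\text{if }\Theta\le c_0,\qquad\qquad W\asymp a^*\quad\text{if }\Theta\ge C_0,
\]
and $ca\le W\le Ca^*$ in between. All constants are absolute if $q=r$, and they depend only on $r$ if $q<r$. The lower bounds hold for vector fields that are affine in the state.
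\end{theorem}

\begin{proof}
The upper bounds are Theorems \ref{thm:global} and \ref{thm:over} and inequality \eqref{eq:crude}. The lower bounds are proved in Appendix \ref{app:sharp}.
\end{proof}

For $K=0$ and $\eps\ll\rho$, one has $\lambda=\mu t/\rho$, and the theorem reads as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
&$W$ below the threshold&Threshold&$W$ above the threshold\\\hline
$q=r$&$\eps(1+\lambda)$&$\lambda\asymp(\rho/\eps)^{1/2}$&$\mu t$\\
$q<r$&$\eps+(\eps^2\mu t(1+\lambda))^{1/3}$&$\lambda\asymp(\rho/\eps)^{2/5}$&$\mu t$
\end{tabular}
\end{center}
For $q=r$ and $\Theta=C_0$, one finds $W\asymp\eps(1+\lambda)^3$. Thus the cube in Theorem \ref{thm:global} cannot be lowered, and Theorem \ref{thm:local} fails without its smallness condition. Beyond the threshold, the worst DO solution is no better than one that does not move.

For $q<r$, with $t,\rho,\mu>0$ fixed and $\eps\to0$, one finds $W\asymp\eps^{2/3}$. The rank $q$ approximation of the same problems has error $O(\eps)$ by Theorem \ref{thm:global}. Raising the rank can therefore lower the order of accuracy.

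\section{Conclusion}

The error of the DO approximation was compared with the best approximation error, with no hypothesis on the normal component of the vector field. Under a lower bound on the $r$-th singular value, curvature costs a factor that is linear up to a threshold and at most cubic beyond it. An overestimated rank changes the order from $\eps$ to $\eps^{2/3}$. Matching lower bounds were given in both cases.

Three points are left open. The threshold is located only up to a constant factor. The optimal dependence on $r$ of the constants is not determined when $q<r$. Finally, the lower bounds concern the class defined by $K$ alone, and the worst case under an additional constraint $\omega<K$ is not identified.

\appendix

\section{Proof of Theorem \ref{thm:over}}\label{app:over}

Fix $t$, and let $h,\lambda,a,\Theta$ denote the values at time $t$. If $\mu h=0$, then \eqref{eq:crude} gives $d(t)\le a$, so assume $\mu h>0$. Assume also $\Theta\le c_0$, where $c_0\le1/2$ is chosen in Step 4. Then $\eps\le\rho/2$ and $\eps\lambda\le\rho$.

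Let $N,H,P,Q$ be as in Lemma \ref{lem:static}, and set $\nu=K+\mu/\rho$. By (F2), $\|\dot X_q\|\le2\mu$. The formulas of \cite{GP} read
\[
\dot H=-H\dot X_qH+HH^T\dot X_q^T(I-P)+(I-Q)\dot X_q^TH^TH,\qquad
\dot P=(I-P)\dot X_qH+H^T\dot X_q^T(I-P),
\]
with a similar one for $\dot Q$. They give $\|\dot H\|\le C\mu/\rho^2$ and $\|\dot P\|+\|\dot Q\|\le C\mu/\rho$. In Steps 1 to 3, the time ranges over an interval starting at $0$ on which $d\le\rho/4$.

\medskip\noindent\emph{Step 1: a quadratic correction of the error.}
Write \eqref{eq:Edot} as $\dot E=Z+w$, with $Z=\Pi_R^\perp\dot A$. Lemma \ref{lem:static}(a) gives $\|PZ\|,\|ZQ\|\le\mu d/\rho$. Since $H=HP=QH$, the matrix $G=EHE$ satisfies
\[
\|G\|\le d^2/\rho\le d/4,\qquad\|\dot G\|\le C\nu d^2/\rho .
\]
By Lemma \ref{lem:static}(b), $\Pi_R^\perp(E-G)=\Pi_R^\perp N$. Using also $\|w\|\le K\|E-G\|+K\|G\|$, one obtains
\begin{equation}\label{eq:A1}
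\frac{d}{ds}\,\frac12\|E-G\|^2\le\langle N,Z\rangle+K\|E-G\|^2+C\nu d^3/\rho .
\end{equation}

\medskip\noindent\emph{Step 2: the term $\langle N,Z\rangle$ is almost a derivative.}
Since $AH=P$, $HA=Q$ and $AHA=X_q$, one can define
\[
B=E-PE-EQ+G=N-R+RHR .
\]
The first expression shows that $\|B\|\le4d$ and $\|\dot B-Z\|\le C\nu d$. The second shows that $B-N$ has rank at most $r$, that $P_R^\perp B=P_R^\perp N$, and that $BQ_R^\perp=NQ_R^\perp$. For $\gamma>0$, set
\[
\Psi(B)=\frac{\gamma^2}2\log\det\big(I+\gamma^{-2}B^TB\big),\qquad\beta=\sqrt r\,\gamma+\eps .
\]
The gradient of $\Psi$ is
\[
\nabla\Psi=B-BMB,\qquad M=B^T(\gamma^2I+BB^T)^{-1},\qquad\|M\|_2\le\frac1{2\gamma}.
\]
Its singular values are $\gamma^2\sigma_i/(\gamma^2+\sigma_i^2)\le\min(\gamma,\sigma_i)$, where $\sigma_i=\sigma_i(B)$. Moreover $\sum_{i>r}\sigma_i^2\le\|N\|^2\le\eps^2$. Hence
\[
\|\nabla\Psi\|\le\beta,\qquad 0\le\Psi(B)\le\sum_i\sigma_i\min(\gamma,\sigma_i)\le4\beta d .
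\]
As $Z$ is normal at $R$, one has $\langle\nabla\Psi,Z\rangle=\langle N-NMN,Z\rangle$. Therefore
\begin{equation}\label{eq:A2}
\frac{d}{ds}\Psi(B)\ge\langle N,Z\rangle-\frac{\mu\eps^2}{2\gamma}-C\nu\beta d .
\end{equation}

\medskip\noindent\emph{Step 3: integration.}
Let $\Phi=\frac12\|E-G\|^2-\Psi(B)$. Then $\Phi(0)\le\eps^2$ and
\[
\tfrac9{32}d^2\le\tfrac12\|E-G\|^2\le\Phi+4\beta d .
\]
Subtracting \eqref{eq:A2} from \eqref{eq:A1} and using $K\le\nu$ gives
\[
\dot\Phi\le2K\Phi+\frac{\mu\eps^2}{2\gamma}+C\nu\Big(\beta d+\frac{d^3}\rho\Big).
\]
Let $d_*(s)=\max_{u\le s}e^{K(t-u)}d(u)$. Multiply the last inequality by $e^{2K(t-s)}$, integrate, and use $\nu h\le1+\lambda$. This yields
\[
d_*^2\le C\Big[e^{2Kt}\Big(\eps^2+\frac{\eps^2\mu h}\gamma\Big)+e^{Kt}(1+\lambda)\beta\,d_*+\frac{1+\lambda}\rho\,d_*^3\Big].
\]
Choose $\gamma=(\eps^2\mu h)^{1/3}(1+\lambda)^{-2/3}$. Then $(1+\lambda)\gamma$ and $(\eps^2\mu h/\gamma)^{1/2}$ both equal $(\eps^2\mu h(1+\lambda))^{1/3}$. This quantity also bounds $\eps\lambda$, because $\eps\lambda\le\rho$. Young's inequality now gives
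\begin{equation}\label{eq:A3}
d_*^2\le C_2a^2+C_2(1+\lambda)\,d_*^3/\rho ,
\end{equation}
with $C_2\ge1$ depending only on $r$.

\medskip\noindent\emph{Step 4: conclusion.}
Take $c_0=1/(8C_2^{3/2})$. Initially $d_*(0)\le a$. Suppose that $d_*$ reaches $2\sqrt{C_2}\,a$ at a first time $s\le t$. Up to that time, $d\le2\sqrt{C_2}\,c_0\rho\le\rho/4$, so \eqref{eq:A3} applies. It gives $d_*(s)^2\le d_*(s)^2/2$, a contradiction. Hence $d(t)\le2\sqrt{C_2}\,a$.

The bound for $\Theta>c_0$ follows from \eqref{eq:crude} exactly as in Theorem \ref{thm:global}(ii), with $c_0$ in place of $1/12$.\qed

\section{Proof of the lower bounds in Theorem \ref{thm:sharp}}\label{app:sharp}

The trajectories are built first, and the vector field is deduced from them. Let $(A,R)$ be a piecewise $C^1$ pair with $R\in\M$, such that $w=\Pi_R\dot E$ satisfies $\|w\|\le K\|E\|$. Define the affine field
\[
\LL(t,Y)=\dot A+\frac{\langle Y-A,E\rangle}{\|E\|^2}\,w ,
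\]
with $\LL=\dot A$ where $w=0$. It is $K$-Lipschitz, $\LL(t,A)=\dot A$, and $\Pi_R\LL(t,R)=\Pi_R\dot A-w=\dot R$. So $R$ is the DO solution whenever $R(0)=X(0)$. Two kinds of motion are used.

\medskip\noindent\emph{Dilation.}
Consider a state $(A,R)$ with error $d_0$ and $\langle E,R\rangle\le0$. Keep $A$ fixed, and replace $R$ at time $s$ by $R+d_0\sinh(Ks)R/\|R\|$. Then
\begin{equation}\label{eq:dil}
d(s)\ge d_0\cosh(Ks)\ge\tfrac12d_0e^{Ks},
\end{equation}
and $\|w\|=Kd_0\cosh(Ks)\le Kd(s)$, as required.

\medskip\noindent\emph{Neutral paths.}
A path is \emph{neutral} if the derivative of $E$ is normal at $R$. It has \emph{cost} at most $L$ if it can be parameterized over an interval of length $L$ with $\|A'\|\le1$. It can then be followed, in either direction, in any time at least $L/\mu$. Two basic examples are a \emph{translation}, in which $R$ moves freely among matrices of its rank while $E$ is fixed, and a \emph{normal move}, in which $R$ is fixed and a normal matrix is added to $E$.

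\medskip
Only a $2$-by-$2$ block (if $q=r$) or a $3$-by-$3$ block (if $q<r$) is displayed below. In the first case, $A$ and $R$ are both completed by $\rho I_{r-1}$. In the second case, they are completed by $\rho I_{q-1}\oplus(b/\sqrt r)I_{r-q-1}$, where $b=c\eps$ and $c$ is a small absolute constant. The remaining entries are zero. This needs only $l,m\ge r+1$, and neutral paths of the block are neutral for the full matrices. States are identified up to orthogonal changes of the row and column bases. Let $\Sigma(p,f,g)$ be the state
\[
A=\begin{pmatrix}p&g\\f&fg/p\end{pmatrix},\qquad R=\begin{pmatrix}p&0\\0&0\end{pmatrix}.
\]

\begin{lemma}[Amplification]\label{lem:amp}
Let $0<x\le\rho/4$ and $\Delta>0$. A neutral path of cost at most $C_1(\rho^2/x+\Delta)$ leads from $\Sigma(\rho,0,x)$ to a state with $d\ge\Delta$ and $\langle E,R\rangle=0$. Here $C_1$ is an absolute constant. Along the path, $A$ has rank one and $\sigma_1(A)\ge\rho$.
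\end{lemma}

\begin{proof}
\emph{Turns.} Let $p\ge\rho$, $0\le f,g\le p/2$ and $0\le\chi\le1/2$. For $0\le\alpha\le2\pi$, define $\tilde p$ and $\tilde g$ by
\[
\tilde p=\frac{(1+\chi)p}{1+\chi\cos\alpha},\qquad\tilde g'=\frac{f\cos\alpha}{\tilde p}\,\tilde g,\qquad\tilde g(0)=g,
\]
and set
\[
A=O_\alpha\begin{pmatrix}\tilde p&\tilde g\\f\cos\alpha&\tilde g'\end{pmatrix},\qquad
R=O_\alpha\begin{pmatrix}\tilde p-f\sin\alpha&0\\0&0\end{pmatrix}.
\]
Then $\det A=0$, $\sigma_1(A)\ge\tilde p\ge p$ and $R\ne0$. The first column of $E$ is the constant $fe_2$. The second is $\tilde gu_\alpha+\tilde g'v_\alpha$, with derivative $(\tilde g+\tilde g'')v_\alpha$. The path is thus neutral, and it costs at most $Cp$. It joins $\Sigma(p,f,g)$ to $\Sigma(p,f,\tilde g(2\pi))$, where
\[
\tilde g(2\pi)=g\exp\Big(\frac{\pi\chi}{1+\chi}\,\frac fp\Big).
\]
Since $\pi/3>1$, one turn can multiply $g$ by any factor in $[1,e^{f/p}]$. The transposed path does the same with $f$ and $g$ exchanged.

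\emph{From $\Sigma(\rho,0,x)$ to a symmetric state.} Choose $z\in[x/2,x]$ with $z(1+e^{2z/\rho})^{1/2}=x$. Start from $\Sigma(\rho,z,z)$ and follow a turn with $\chi=0$ up to $\alpha=\pi/2$. At that point $A$, $R$ and $E$ have the same column space, and $\|E\|=x$. They can be viewed as vectors of a plane. Translate in this plane, keeping $\|A\|\ge\rho$, until $R$ has norm $\rho$ and is orthogonal to $E$. During this move $R=A-E\neq0$, and the final state is $\Sigma(\rho,0,x)$. The reverse path joins $\Sigma(\rho,0,x)$ to $\Sigma(\rho,z,z)$ at cost $C\rho$.

\emph{Doubling.} Let $p=\max(\rho,4z)$. From $\Sigma(p,z,z)$, $\lceil p/z\rceil$ turns double $g$, and as many transposed turns double $f$. Then raise $p$ to $\max(\rho,8z)$ with $f$ and $g$ fixed. This is neutral, because only the $(2,2)$ entry of $E$ changes. The whole doubling costs at most $Cp^2/z\le C(\rho^2/z+z)$. Repeat until $z\ge\Delta$, and sum the two geometric series.
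\end{proof}

For $q<r$, let $\Gamma(z,y)$ be the state
\[
A=\rho\,e_1e_1^T-z\,e_1e_2^T,\qquad R=\diag(\rho,y,0),\qquad\text{so that}\quad E=-(ze_1+ye_2)e_2^T .
\]

\begin{lemma}[Growth of a superfluous mode]\label{lem:pump}
A neutral path of cost $Cb$ leads from a state with $A=R$ to $\Gamma(0,b)$. For $y\ge b$, a neutral path of cost $Cy^3/b^2$ leads from $\Gamma(z,b)$ to $\Gamma(z,y)$. Along both paths, $\sigma_1(A)\ge\rho$ and $A$ stays within $Cb$ of a rank one matrix.
\end{lemma}

\begin{proof}
Start from $A=R=\diag(\rho,b,0)$. Add $-be_3e_3^T$ to $E$, then translate $R$ to $\diag(\rho,0,b)$ by rotating its lower block. Up to a permutation, this is $\Gamma(0,b)$.

Now consider $\Gamma(z,y')$ with $b\le y'\le y$, and act on the lower $2$-by-$2$ blocks only. These are $y'u_0u_0^T$ for $R$, its opposite for $E$, and zero for $A$. Choose $0\le\alpha\le b/y'$ and perform three normal moves, separated by translations:
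\begin{itemize}
\item add $b\,v_0v_0^T$ to $E$;
\item rotate the block of $R$ to $y'u_\alpha u_\alpha^T$, and add $-\frac{b}{2\cos^2\alpha}v_\alpha v_\alpha^T$ to $E$;
\item rotate it to $y'u_{-\alpha}u_{-\alpha}^T$, and add $-\frac{b}{2\cos^2\alpha}v_{-\alpha}v_{-\alpha}^T$ to $E$.
\end{itemize}
The three increments add up to $-b\tan^2\alpha\,u_0u_0^T$. Rotating the block of $R$ back and lengthening it thus gives $\Gamma(z,y'+b\tan^2\alpha)$.

Since $y'\alpha\le b$ and $\alpha\le1$, this cycle costs $Cb$. In particular, the lower block of $A$ never exceeds $Cb$ in norm, while the first row of $A$ is unchanged. One cycle can increase $y'$ by any amount up to $b^3/y^2$, so $\lceil y^3/b^3\rceil$ cycles suffice.
\end{proof}

In what follows, $h,\lambda,a,\Theta$ are evaluated at the final time $t$, and $\bar a=e^{-Kt}a$.

\begin{lemma}[Creation of a tangent error]\label{lem:seed}
There are absolute constants $\lambda_1\ge1$ and $c_1\le1/4$ with the following property. If $\lambda\ge\lambda_1$ and $0<x\le c_1\min(\bar a,\rho)$, then $\Sigma(\rho,0,x)$ can be reached from a state with $A=R$ in time $h/2$, within the class $\CC_q$. For $q<r$, this state is completed by a third diagonal entry $b$ in both $A$ and $R$, where $b=c\min(\eps,\rho)$.
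\end{lemma}

\begin{proof}
Replacing $\eps$ by $\min(\eps,\rho)$ shrinks the class and does not change $\min(\bar a,\rho)$. So assume $\eps\le\rho$. The available cost is $\mu h/2=\rho\lambda/2$.

\emph{Case $q=r$.} Start from $A=R=\diag(\rho,0)$ and add $\eps e_2e_2^T$ to $E$. Follow the path \eqref{eq:example} until its upper right entry equals $x$, then remove the entry $\eps$ by a normal move. The cost is at most $C\rho(1+x/\eps)$, which suffices because $\bar a\le2\eps\lambda$.

\emph{Case $q<r$.} The error is transferred from the superfluous mode to the main one. From $\Gamma(z,y)$, rotate the first two row basis vectors by an angle $\theta$, keeping $E$ fixed. Let $(z_\theta,y_\theta)$ be the coordinates of the fixed vector $ze_1+ye_2$ in the rotated basis, and take $R=\diag(\rho,y_\theta,0)$ in that basis. This is a translation through the states $\Gamma(z_\theta,y_\theta)$, so $A$ keeps rank one. If $z\ge0$ and $y\ge b$, the value $y_\theta=b$ is reached, with $z_\theta\ge0$, after an angle at most $\frac\pi2y/\sqrt{z^2+y^2}$. The cost is $C\rho$ per unit angle as long as $z^2+y^2\le2\rho^2$.

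Let $k=\lceil x^3/(b^2\rho)\rceil$ and $\gamma=x/\sqrt k$. If $k\ge2$, then $\gamma^2\ge b^2\rho/(2x)\ge b^2$. Starting from $\Gamma(0,b)$, repeat the following $k$ times: raise $y$ from $b$ to $\sqrt{b^2+\gamma^2}$ by Lemma \ref{lem:pump}, then bring it back to $b$ by a transfer. Round $j$ ends at $\Gamma(\gamma\sqrt j,b)$ and costs at most $C(b+\gamma^3/b^2+\rho/\sqrt j)$. Since $k\gamma^3/b^2\le\rho\sqrt k$, the state $\Gamma(x,b)$ is reached at cost
\[
C\rho\sqrt k\le C\rho\Big(1+\big(x^3/(\eps^2\rho)\big)^{1/2}\Big).
\]
This suffices because $\bar a\le C(\eps^2\rho\lambda^2)^{1/3}$.

Finally, translate $R$ to $\diag(\rho,0,b)$, add $be_2e_2^T$ to $E$, and change the sign of the second column. This costs $Cb$ and gives the required state. Throughout, $A$ stays within $Cb\le\eps$ of a rank $q$ matrix.
\end{proof}

\begin{proof}[Proof of the lower bounds]
First take the constant matrix
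\[
A=(\rho+\eps)I_q\oplus\frac{\eps}{\sqrt{r+1-q}}\,I_{r+1-q},
\]
and dilate a best rank $r$ approximation of it. By \eqref{eq:dil},
\begin{equation}\label{eq:low0}
W\ge c\,\eps\,e^{Kt}.
\end{equation}
This is the only place where a constant in the lower bounds depends on $r$. Set $\lambda_0=\max(\lambda_1,4C_1/c_1)$ and $C_0=8eC_1/c_1$, and recall that $h\le t$ and $Kh\le1$. It must be shown that $W\ge ca$ if $\Theta\le C_0$, and that $W\ge ca^*$ if $\Theta\ge C_0$.

\emph{Case $\lambda\le\lambda_0$.} Here $a^*\le Ca$, so it is enough to prove $W\ge ca$. This follows from \eqref{eq:low0} unless $q<r$ and $\mu h/\eps$ exceeds a large constant. In that case, Lemma \ref{lem:pump} reaches $\Gamma(0,y)$ in time $h$, with $y=c(\eps^2\mu h)^{1/3}\ge b$. Dilating during the remaining time gives $W\ge ce^{Kt}y\ge ca$.

\emph{Case $\lambda>\lambda_0$ and $\Theta\le C_0$.} Here $\bar a\le C_0\rho$. Reach $\Sigma(\rho,0,x)$ with $x=c_1\min(\bar a,\rho)$ by Lemma \ref{lem:seed}, then dilate. This gives $W\ge ca$.

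\emph{Case $\lambda>\lambda_0$ and $\Theta\ge C_0$.} Set
\[
x_1=\frac{4C_1\rho}\lambda\le c_1\rho,\qquad x_0=\min(x_1,c_1\bar a),\qquad\Delta=\frac{\mu h}{4C_1}.
\]
Since $a\lambda\ge C_0\rho/2$, one has $x_1/x_0\le e^{K(t-h)}$. There is thus a time $t_1\in[0,t-h]$ with $e^{Kt_1}=x_1/x_0$. The trajectory has four phases.
\begin{enumerate}
\item Reach $\Sigma(\rho,0,x_0)$ in time $h/2$, by Lemma \ref{lem:seed}.
\item Follow the states $\Sigma(\rho,0,x_0e^{Ks})$ for $0\le s\le t_1$. Here $w=KE$. Moreover $\|\dot A\|\le K\rho\le\mu$, because $\lambda\ge1$.
\item Apply Lemma \ref{lem:amp} from $\Sigma(\rho,0,x_1)$. The cost is at most $C_1(\rho^2/x_1+\Delta)=\mu h/2$, so an error $d\ge\Delta$ is reached in time $h/2$.
\item Dilate during the remaining time $t-h-t_1$.
\end{enumerate}
By \eqref{eq:dil},
\[
W\ge c\,\Delta\,e^{Kt}\,\frac{x_0}{x_1}\ge c\,e^{Kt}\min(\mu h,\bar a\lambda^2).
\]
Together with \eqref{eq:low0}, this gives $W\ge ca^*$.
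\end{proof}

\end{document}
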